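# A short proof of the Ginibre–Velo theorem on modified wave operators for long range Hartree equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ginibre and Velo constructed modified wave operators, with no size restriction on the data, for Hartree type equations with long range exponent $1/2<\gamma<1$. We give a short, self-contained proof of their theorem in its full range of parameters. Uniqueness is proved directly for the Schrödinger equation by an $L^2$ estimate. Existence then needs only one a priori bound and weak compactness, and continuity and injectivity follow with no further energy estimate. We also obtain a stronger uniqueness statement and remove the loss of a derivative.

## 1. Introduction

### 1.1. The theorem

Let $n\ge3$, $\lambda\in\mathbb R$, $0<\mu\le n-2$ and $1/2<\gamma<1$. With $\omega=(-\Delta)^{1/2}$ on $\mathbb R^n$, consider
$$i\partial_tu+\tfrac12\Delta u=t^{\mu-\gamma}g(u)u,\qquad g(u)=K|u|^2,\quad K=\lambda\omega^{\mu-n}.\tag{1}$$
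The case $\mu=\gamma$ is the Hartree equation with potential $c|x|^{-\gamma}$. Fix integers $k,\ell$ such that
$$k\le\ell,\quad \ell>\tfrac n2,\quad \ell+2+\mu\le\min\big(\tfrac n2+2k,\;n+k\big),\quad k>\tfrac n2\ \text{ if }\ \ell+2+\mu=n+k.\tag{2}$$
Every admissible pair in the sense of [GV1, Definition 3.1] satisfies (2). The extra condition imposed there for even $n$ will not be needed.

Let $U(t)=e^{it\Delta/2}$, $M=e^{i|x|^2/2t}$, $Df=(it)^{-n/2}f(x/t)$ and $J=x+it\nabla$. The substitution $u=MD\psi$ turns (1) into
$$i\partial_t\psi+\frac1{2t^2}\Delta\psi=t^{-\gamma}g(\psi)\psi,\tag{3}$$
and $\|\langle J\rangle^ku\|_2\simeq\|\psi\|_{H^k}$. Put $\mathcal X^k(I)=\{MD\psi:\psi\in C(I,H^k)\}$.

Write $\psi=e^{-i\varphi}a$ with $\varphi$ real, and let $L_\varphi=\nabla\varphi\cdot\nabla+\frac12(\Delta\varphi)$. Then (3) becomes
$$\partial_ta=t^{-2}\big(\tfrac i2\Delta+L_\varphi\big)a+i\Big(\partial_t\varphi-\frac{|\nabla\varphi|^2}{2t^2}-t^{-\gamma}g(a)\Big)a.\tag{4}$$
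So (3) follows from the system
$$\partial_ta=t^{-2}\big(\tfrac i2\Delta+L_\varphi\big)a,\qquad \partial_t\varphi=\frac{|\nabla\varphi|^2}{2t^2}+t^{-\gamma}g(a).\tag{5}$$
This is the system (7.1), (7.2) of [GV1], written there for $w=U(1/t)a$. The phase spaces of [GV1] are
$$Y^m=\{\varphi\in L^\infty:\nabla\varphi\in L^{p_0}\cap\dot H^{[n/2]}\cap\dot H^{m+1}\},$$
where $p_0=2n$ for odd $n$ and $p_0=\infty$ for even $n$.

Given an asymptotic state $u_+$ with Fourier transform $w_+=\mathcal Fu_+$, define
$$a_0(t)=U(-1/t)w_+,\qquad \Phi(t)=\frac{t^{1-\gamma}-1}{1-\gamma}\,g(w_+),$$
$$\Phi_0(t)=\Phi(t)-\int_t^\infty\tau^{-\gamma}\big(g(a_0(\tau))-g(w_+)\big)\,d\tau .$$
Then $MDa_0=U(t)u_+$. The phases $\Phi$ and $\Phi_0$ are called $\varphi_{02}$ and $\varphi_0$ in [GV1].

The constants $C$ and $C_*$, and those implicit in $\lesssim$, depend only on $n,\mu,\lambda,k,\ell$.

**Theorem 1** ([GV1, Proposition 7.5]). *Let $R\ge1$, let $\|w_+\|_{H^{k+1}}\le R$, and put*
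$$T=C_*\big((1-\gamma)^{-2}+(2\gamma-1)^{-2}\big)R^{2/\gamma}\tag{6}$$
*with $C_*$ sufficiently large.*

**(i)** *There is a unique solution $u\in\mathcal X^k([T,\infty))$ of (1) of the form $u=MDe^{-i\varphi}a$, where $(a,\varphi)$ solves (5), the pair $(a,t^{\gamma-1}\varphi)$ is bounded and continuous in $H^k\times Y^\ell$, and*
$$t^{1-\gamma}\|a-a_0\|_{H^{k-1}}\to0,\qquad\|\varphi-\Phi\|_{Y^{\ell-1}}\to0\qquad(t\to\infty).$$

**(ii)** *The wave operator $\Omega:u_+\mapsto u$ is injective.*

**(iii)** *Give the ball $\|w_+\|_{H^{k+1}}\le R$ the topology of $H^{k-1}$, and let $I\subset[T,\infty)$ be a compact interval. On this ball $\Omega$ is continuous into $\mathcal X^{k-1}(I)$ in norm and into $\mathcal X^k(I)$ weak-$*$. For each $t$, the map $w_+\mapsto U(-t)u(t)$ is continuous into $\mathcal FH^k$ with its weak topology.*

**(iv)** *Let $E(z)=Az(1+z)^{k-1}$ with $A=CR\,(R^2/(1-\gamma))^{2k}$. For all $t\ge T$,*
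$$\big\|\langle J\rangle^k\big(e^{i\Phi(t,x/t)}u(t)-MDw_+\big)\big\|_2\le E\Big(\frac{t^{1/2-\gamma}}{2\gamma-1}\Big),\tag{7}$$
$$\big\|\langle J\rangle^k\big(e^{i\Phi_0(t,x/t)}u(t)-U(t)u_+\big)\big\|_2\le E\Big(\frac{t^{1-2\gamma}}{2\gamma-1}\Big).\tag{8}$$

Estimates (7) and (8) are (7.46) and (7.47) of [GV1] with the constant made explicit. The factor $(1+z)^{k-1}$ also arises there, in (7.51) and (7.52). It is absorbed into a constant that is said to stay bounded as $\gamma\downarrow1/2$. By (iv), this uniformity holds once $T$ is increased to at least $(2\gamma-1)^{-2/(2\gamma-1)}$, since then $z\le1$. Section 6.2 shows that it fails for the time (6).

### 1.2. Previous proofs

The proof in [GV1] has the following components:

- five energy lemmas for the gradient form of (5), three of them for differences of solutions;
- a finite time Cauchy theory, by parabolic regularization and a Bona–Smith type argument;
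- a limit of infinite initial time, for two comparison dynamics;
- a vorticity argument to recover $\varphi$ from its gradient;
- a study of gauge covariance, which gives injectivity.

The method was extended to $\gamma\le1/2$ in [GV2].

For $\mu=\gamma$, Nakanishi [N1, N2] lowered the regularity and removed the loss of derivatives. He used a different parametrization, the local conservation of mass, and delicate phase estimates.

The simplest proof I know of is that of [GV3], written to simplify [N2]. It treats $\mu=\gamma$, $n\ge2$ and $w_+\in H^\rho$ with $1-\gamma/2<\rho<n/2$. It uses a time dependent frequency cutoff in the phase, commutator estimates in Besov spaces, a Cauchy theory for a linearized equation at the singular time, a contraction, and a separate proof of continuity. These papers reach low regularities that Theorem 1 does not cover, and I do not reprove those results.

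Both methods are reviewed in [KM]. The recent papers [KM, SW] treat local nonlinearities, and [HX] treats the forward problem for small data.

### 1.3. What is new

The main contribution is the proof, which differs from the earlier ones in three ways.

1. Uniqueness is proved for the semilinear equation (3), in $L^2$, with no reference to a phase. We never need an energy estimate for the difference of two solutions of the quasilinear system (5).
2. Existence therefore needs only an a priori bound. We prove it for an ordinary differential equation in which a single parameter truncates both frequency and time. The phase itself lies in a Hilbert space that is an algebra. No Cauchy theory for a partial differential equation, linear or nonlinear, is used.
3. Continuity follows from uniqueness and conservation of mass. Injectivity follows because $\Phi$ depends only on $|w_+|$.

The tools are the inequalities of Hölder, Young, Sobolev and Gronwall, the Cauchy–Lipschitz theorem, and standard compactness.

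There are two by-products, valid in the whole range (2). First, $u$ is unique among all solutions in $\mathcal X^k$ that satisfy (7), which was left open in [GV1, Remark 7.1]. Second, no derivative is lost (Section 6.1).

Several ideas are borrowed. The system (5) goes back to work of Hayashi and Naumkin. Estimating its solution against a smoother model solution is done in [GV1]. The use of the continuity equation in this problem is Nakanishi's. Uniqueness statements that do not refer to a parametrization appear for other systems in [GV4, GV5]. The truncation and mollifier arguments are classical and due to Friedrichs.

## 2. Products

Put $\sigma=(n-\mu)/2$, so that $K=\lambda\omega^{-2\sigma}$ and $1\le\sigma<n/2$. Condition (2) implies $k>1+\mu/2$, hence $k\ge2$. It also holds for $(k+1,\ell+1)$.

We use the norm $\|f\|_{H^k}^2=\sum_{|\alpha|\le k}\|\partial^\alpha f\|_2^2$. For an integer $m>n/2$, let $Z^m$ be the Hilbert space $\dot H^\sigma\cap\dot H^m$ with
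$$\|f\|_{Z^m}^2=\|\omega^\sigma f\|_2^2+\sum_{|\alpha|=m}\|\partial^\alpha f\|_2^2 .$$
Since $\sigma<n/2<m$, the Cauchy–Schwarz inequality gives $\|f\|_\infty\lesssim\|\hat f\|_1\lesssim\|f\|_{Z^m}$. Both $f\mapsto f$ and $f\mapsto\partial_jf$ are bounded from $Z^{m+1}$ to $Z^m$. We abbreviate
$$H=H^k,\qquad Z=Z^{\ell+2}.$$
Sobolev's inequalities give $Z\subset Y^\ell\subset Y^{\ell-1}\cap W^{1,\infty}$.

**Lemma 2.** *Let $m>n/2$ be an integer.*

**(a)** *If $|\alpha|+|\beta|\le j\le m$, then $\|\partial^\alpha f\,\partial^\beta h\|_2\lesssim\|f\|_{Z^m}\|h\|_{H^j}$. In particular $\|fh\|_{H^j}\lesssim\|f\|_{Z^m}\|h\|_{H^j}$.*

**(b)** *If $|\alpha|+|\beta|=m$, then $\|\partial^\alpha f\,\partial^\beta h\|_2\lesssim\|f\|_{Z^m}\|h\|_{Z^m}$. Moreover $Z^m$ is an algebra.*

**(c)** $\|K(fh)\|_Z\lesssim\|f\|_H\|h\|_H$.

**(d)** *If $f$ is real and $z=\|f\|_{Z^{\ell+1}}$, then $\|(e^{if}-1)h\|_H\lesssim z(1+z)^{k-1}\|h\|_H$.*

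*Proof.* Let $\zeta$ and $\eta$ denote the frequencies of $f$ and $h$.

(a) We have $|\zeta|^{|\alpha|}\langle\eta\rangle^{j-|\alpha|}\le\langle\eta\rangle^j+|\zeta|^m\langle\eta\rangle^{j-m}$. Young's inequality bounds the left side of (a) by a constant times
$$\|\hat f\|_1\|\langle\eta\rangle^j\hat h\|_2+\||\zeta|^m\hat f\|_2\|\langle\eta\rangle^{j-m}\hat h\|_1 .$$
This suffices because $\langle\eta\rangle^{-m}\in L^2$.

(b) Apply Young's inequality in the same way, using $|\zeta|^{|\alpha|}|\eta|^{|\beta|}\le|\zeta|^m+|\eta|^m$ and $|\zeta+\eta|^\sigma\lesssim|\zeta|^\sigma+|\eta|^\sigma$.

(c) On $|\xi|\le1$, use $|\widehat{fh}|\lesssim\|f\|_2\|h\|_2$ and the local square integrability of $|\xi|^{-\sigma}$. On $|\xi|\ge1$, it suffices to bound $\|fh\|_{H^s}$ with $s=\ell+2+\mu-n$. If $k>n/2$, this follows from (a), because $s\le k$ and $H^k\subset Z^k$.

If $k\le n/2$, then (2) gives $s=2\nu-n/2$ with $0<\nu<n/2$ and $\nu\le k$. We check the usual product law $H^\nu\cdot H^\nu\subset H^s$. For $s<0$, the Hölder and Sobolev inequalities give $fh\in L^{n/(n-2\nu)}\subset H^s$. For $s\ge0$ we may assume $\hat f,\hat h\ge0$, and then
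$$\|fh\|_{H^s}\lesssim\|h\langle\omega\rangle^sf\|_2+\|f\langle\omega\rangle^sh\|_2 .$$
Conclude by Hölder's inequality, $H^{\nu-s}\subset L^{n/\nu}$ and $H^\nu\subset L^{2n/(n-2\nu)}$.

(d) By (a), multiplication by $\nabla f$ has norm $\lesssim z$ on $H^j$ for $j\le k$. The identity $\nabla(e^{if}h)=e^{if}(\nabla h+ih\nabla f)$ gives $\|e^{if}h\|_{H^j}\lesssim(1+z)^j\|h\|_{H^j}$ by induction. A second induction gives (d), using $|e^{if}-1|\lesssim z$ and
$$\nabla\big((e^{if}-1)h\big)=(e^{if}-1)\nabla h+ie^{if}h\nabla f.\qquad\square$$

Let $a\in H$ and let $\varphi\in Z$ be real. The second derivatives of $\varphi$ lie in $Z^\ell$. Leibniz's rule, with (a) and (b) for $m=\ell$, therefore gives
$$\|\partial^\alpha L_\varphi a-\nabla\varphi\cdot\nabla\partial^\alpha a\|_2\lesssim\|\varphi\|_Z\|a\|_H\qquad(|\alpha|\le k),\tag{9}$$
$$\|\tfrac12\partial^\alpha|\nabla\varphi|^2-\nabla\varphi\cdot\nabla\partial^\alpha\varphi\|_2\lesssim\|\varphi\|_Z^2\qquad(|\alpha|=\ell+2).\tag{10}$$
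Indeed, in every remaining term each factor $\varphi$ carries at least two derivatives. Integration by parts gives, for $f\in H^1$,
$$|\operatorname{Re}\langle\nabla\varphi\cdot\nabla f,f\rangle|\le\tfrac12\|\Delta\varphi\|_\infty\|f\|_2^2\lesssim\|\varphi\|_Z\|f\|_2^2.\tag{11}$$

## 3. Uniqueness

Let $p=n/(\sigma-1)\in(2,\infty]$ and $q=n/\sigma$. Since $k>1+\mu/2$, we have $H^k\subset L^p$ and $H^{k-1}\subset L^q$. Hence the condition
$$\sup_t\big(\|\psi(t)\|_p+t^{\gamma-1}\|\nabla\psi(t)\|_q\big)<\infty\tag{12}$$
holds whenever $\psi=e^{-i\varphi}a$ with $\|a\|_H$ and $t^{\gamma-1}\|\nabla\varphi\|_\infty$ bounded.

**Proposition 3.** *Let $\psi_1,\psi_2\in C([T',\infty),H)$, with $T'\ge1$, solve (3) and satisfy (12). If $\|\psi_1(t)-\psi_2(t)\|_2\to0$ as $t\to\infty$, then $\psi_1=\psi_2$.*

*Proof.* In this proof constants may also depend on the bounds (12). For $0\le s<n/2$, Sobolev's inequality and its dual give
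$$\|fh\|_2\lesssim\|f\|_{\dot H^s}\|h\|_{n/s},\qquad\|fh\|_{\dot H^{-s}}\lesssim\|f\|_2\|h\|_{n/s}.\tag{13}$$
Put
$$\delta=\psi_1-\psi_2,\quad S=\psi_1+\psi_2,\quad W=g(\psi_1)-g(\psi_2),\quad y(t)=\sup_{\tau\ge t}\|\delta(\tau)\|_2 .$$
Each $\psi_j$ is $C^1$ in $L^2$ and satisfies $\partial_t|\psi_j|^2=-t^{-2}\operatorname{div}\operatorname{Im}(\bar\psi_j\nabla\psi_j)$. Subtract these identities and move the derivative off $\delta$:
$$\partial_tW=t^{-2}\Big(\tfrac12K\Delta\operatorname{Im}(\bar\delta S)-K\operatorname{div}\operatorname{Im}(\bar\delta\nabla S)\Big).$$
By (13) and (12),
$$\|\partial_tW\|_{\dot H^{\sigma-1}}\lesssim t^{-2}\big(\|\bar\delta S\|_{\dot H^{1-\sigma}}+\|\bar\delta\nabla S\|_{\dot H^{-\sigma}}\big)\lesssim t^{-1-\gamma}y(t).$$
Mass is conserved, so $|\psi_1|^2-|\psi_2|^2\to0$ in $L^1$. Thus $\widehat W(t,\xi)\to0$ for every $\xi\ne0$. Integrating from infinity gives
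$$\|W(t)\|_{\dot H^{\sigma-1}}\lesssim t^{-\gamma}y(t).$$

Next, $i\partial_t\delta+\frac1{2t^2}\Delta\delta=t^{-\gamma}\big(g(\psi_1)\delta+W\psi_2\big)$, and $g(\psi_1)$ is real. The $L^2$ estimate from infinity, together with (13) and (12), yields
$$y(t)\le\int_t^\infty\tau^{-\gamma}\|W\psi_2\|_2\,d\tau\lesssim\int_t^\infty\tau^{-2\gamma}y(\tau)\,d\tau .$$
Since $y$ is bounded and $2\gamma>1$, Gronwall's lemma gives $y=0$. $\square$

## 4. Existence

Put $b=R^2/(1-\gamma)\ge1$. Lemma 2(c) for the pair $(k+1,\ell+1)$ and the bound $|e^{i|\xi|^2/2t}-1|\le|\xi|t^{-1/2}$ give
$$\|a_0\|_{H^{k+1}}\le R,\qquad\|a_0-w_+\|_H\lesssim Rt^{-1/2},\qquad\|\Phi\|_{Z^{\ell+3}}\lesssim bt^{1-\gamma}.\tag{14}$$

**Proposition 4.** *The system (5) has a solution $(a,\varphi)=(a_0+r,\Phi+\theta)\in C([T,\infty),H\times Z)$ with*
$$\|r\|_H\lesssim Rbt^{-\gamma},\qquad\|\theta\|_Z\lesssim\frac{b^2t^{1/2-\gamma}}{2\gamma-1},\qquad\|a\|_H\lesssim R,\qquad\|\varphi\|_Z\lesssim bt^{1-\gamma}.\tag{15}$$

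*Proof.* **Step 1: the a priori bound.** For $N>T$, let $P_N$ be the Fourier projection onto $|\xi|\le N$. It is orthogonal in $H$ and in $Z$, and it preserves real functions. With $a=a_0+r$ and $\varphi=\Phi+\theta$, consider
$$\begin{aligned}\partial_tr&=t^{-2}\big(\tfrac i2\Delta r+P_NL_\varphi a\big),& r(N)&=0,\\ \partial_t\theta&=P_N\Big(\frac{|\nabla\varphi|^2}{2t^2}+t^{-\gamma}\big(g(a)-g(w_+)\big)\Big),&\theta(N)&=0.\end{aligned}\tag{16}$$
By Lemma 2, this is an ordinary differential equation in $P_NH\times P_NZ$, with $\theta$ real, whose right side is continuous in $t$ and polynomial in $(r,\theta)$. We solve it backwards from $t=N$.

Consider an interval $[t_1,N]\subset[T,N]$ on which
$$\|r\|_H\le R,\qquad\|\theta\|_Z\le bt^{1-\gamma}.\tag{17}$$
There $\|a\|_H\lesssim R$ and $\|\varphi\|_Z\lesssim bt^{1-\gamma}$.

Pair the first equation with $r$ in $H$ and take real parts. The Laplacian and the projection drop out. By (9), we may replace $\partial^\alpha L_\varphi a$ by
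$$\nabla\varphi\cdot\nabla\partial^\alpha r+\nabla\varphi\cdot\nabla\partial^\alpha a_0 .$$
The first term is controlled by (11) and the second by (14). Thus $\big|\frac d{dt}\|r\|_H\big|\lesssim Rbt^{-1-\gamma}$, and
$$\|r\|_H\lesssim Rbt^{-\gamma}.\tag{18}$$
By Lemma 2(c), (14) and (18),
$$\|g(a)-g(w_+)\|_Z\lesssim R\|a-w_+\|_H\lesssim b\,(bt^{-\gamma}+t^{-1/2}).\tag{19}$$

Now pair the second equation with $\theta$ in $Z$. The $\dot H^\sigma$ norm of $|\nabla\varphi|^2$ is $\lesssim\|\varphi\|_Z^2$, because $Z^{\ell+1}$ is an algebra. For $|\alpha|=\ell+2$, (10) lets us replace $\frac12\partial^\alpha|\nabla\varphi|^2$ by
$$\nabla\varphi\cdot\nabla\partial^\alpha\theta+\nabla\varphi\cdot\nabla\partial^\alpha\Phi .$$
Again (11) and (14) control these two terms. With (19) we obtain $\big|\frac d{dt}\|\theta\|_Z\big|\lesssim b^2t^{-2\gamma}+bt^{-1/2-\gamma}$. Both powers are integrable at infinity, so
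$$\|\theta\|_Z\lesssim\varepsilon(t)\,bt^{1-\gamma},\qquad\text{where}\quad\varepsilon(t)=\frac{bt^{-\gamma}+t^{-1/2}}{2\gamma-1}.\tag{20}$$

It remains to see that $\varepsilon$ is small. Let
$$\Gamma=\frac1{(1-\gamma)(2\gamma-1)}=\frac1{1-\gamma}+\frac2{2\gamma-1}.$$
By (6), $T\ge\frac15C_*\Gamma^2R^{2/\gamma}$. Since $\gamma>1/2$, for $t\ge T$ and $C_*\ge5$ we get
$$\varepsilon(t)\le\Gamma\,(R^2T^{-\gamma}+T^{-1/2})\lesssim C_*^{-1/2}.$$
For large $C_*$, (18) and (20) therefore improve (17) by a factor $1/2$. By continuity, the solution $(r_N,\theta_N)$ of (16) exists on all of $[T,N]$ and satisfies (15) there, uniformly in $N$.

**Step 2: the limit.** On compact time intervals, $(r_N,\theta_N)$ is bounded in $H\times Z$. By (16) and Lemma 2, it is also uniformly Lipschitz in $L^2\times Z^{\ell+1}$. A diagonal subsequence converges weakly in $H\times Z$ at all rational times, and hence at all times. The limit $(r,\theta)$ is weakly continuous and satisfies (15).

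Fix $t$. By Rellich's theorem, $a_N\to a$ in $H^1_{\rm loc}$. The functions $\varphi_N$ and their derivatives up to order two converge pointwise and boundedly, because these point values are continuous functionals on $Z$. Therefore $L_{\varphi_N}a_N\to L_\varphi a$ and $|\nabla\varphi_N|^2\to|\nabla\varphi|^2$ as distributions. Also $g(a_N)\to g(a)$ as distributions: for a test function $\chi$ we have $\int g(a_N)\chi=\int|a_N|^2K\chi$, and $K\chi$ is bounded and vanishes at infinity.

The right sides of (16) are bounded in $L^2\times Z^{\ell+1}$, and $P_N\to1$ strongly. So they converge weakly in that space to the same expressions without $P_N$. Dominated convergence in the integral form of (16) shows that $(a,\varphi)$ solves (5).

**Step 3: strong continuity in time.** We already know that $\varphi$ is continuous in $\dot H^\sigma$. Let $f$ be $\partial^\alpha a$ with $|\alpha|\le k$, or $\partial^\alpha\varphi$ with $|\alpha|=\ell+2$. By (9) and (10),
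$$\partial_tf=t^{-2}(ic\Delta f+\nabla\varphi\cdot\nabla f)+F,\qquad c\in\{0,\tfrac12\},\quad F\in L^\infty_{\rm loc}([T,\infty),L^2).$$
Let $\chi_\epsilon$ be a standard mollifier. The commutator $[\chi_\epsilon*,\nabla\varphi\cdot\nabla]$ has kernel
$$\nabla\chi_\epsilon(x-y)\cdot\big(\nabla\varphi(y)-\nabla\varphi(x)\big)-\chi_\epsilon(x-y)\Delta\varphi(y).$$
By Young's inequality, its norm on $L^2$ is $\lesssim\|\nabla^2\varphi\|_\infty$, uniformly in $\epsilon$. By (11), $\|\chi_\epsilon*f\|_2^2$ is then locally Lipschitz in $t$, uniformly in $\epsilon$. Hence $\|f(t)\|_2$ is continuous. Together with weak continuity, this gives strong continuity. $\square$

## 5. Proof of Theorem 1

**(i)** Take $(a,\varphi)$ from Proposition 4. By (4) and Lemma 2(d), $\psi=e^{-i\varphi}a$ solves (3) and is continuous in $H$. The other properties follow from (15), from $Z\subset Y^\ell\subset Y^{\ell-1}$, and from $\gamma>1/2$.

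Any solution of the form described in (i) satisfies (12) and
$$\|\psi(t)-e^{-i\Phi(t)}w_+\|_2\to0.\tag{21}$$
So Proposition 3 gives uniqueness. In particular, $\Omega$ is the operator defined in [GV1].

Any solution in $\mathcal X^k$ that obeys (7) also satisfies (12) and (21), because $e^{i\Phi}\psi$ is then bounded in $H$ and tends to $w_+$. This proves the stronger uniqueness announced in Section 1.3.

**(ii)** Suppose that $w_+$ and $w_+'$ give the same solution for large $t$. By (21), $\|e^{-i\Phi}w_+-e^{-i\Phi'}w_+'\|_2\to0$. Taking moduli gives $|w_+|=|w_+'|$. Hence $\Phi=\Phi'$, and so $w_+=w_+'$.

**(iii)** Let $w_j\to w_+$ in the ball. By interpolation $w_j\to w_+$ in $H$, so the corresponding model functions $(a_0,\Phi)$ converge in $H\times Z$.

The solutions $(a_j,\varphi_j)$ obey (15) uniformly, so Steps 2 and 3 apply to them, now without projections. Every subsequence thus has a further subsequence that converges weakly, at each time, to a continuous solution of (5) obeying (15) for the datum $w_+$. By (i), this solution represents $\Omega u_+$. The phases converge pointwise, so $\psi_j(t)\rightharpoonup\psi(t)$ in $L^2$. As the limit does not depend on the subsequence, the whole sequence converges.

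Conservation of mass and (21) give
$$\|\psi_j(t)\|_2=\|w_j\|_2\to\|w_+\|_2=\|\psi(t)\|_2 ,$$
so the convergence is strong in $L^2$. On $I$, the $\psi_j$ are bounded in $H^k$ by Lemma 2(d), and uniformly Lipschitz in $L^2$ by (3). Hence $\psi_j\to\psi$ in $C(I,L^2)$, and by interpolation in $C(I,H^{k-1})$.

The $H^k$ bound then gives weak-$*$ convergence in $L^\infty(I,H^k)$ and weak convergence in $H^k$ at each time. Since $\mathcal FU(-t)u(t)=U(1/t)\psi(t)$, this proves (iii).

**(iv)** Up to equivalence of norms, the left sides of (7) and (8) are
$$\|e^{-i\theta}a-w_+\|_H\qquad\text{and}\qquad\|e^{i(\Phi_0-\varphi)}a-a_0\|_H .$$
By (14) and (15), $\|a-w_+\|_H\lesssim Rbt^{1/2-\gamma}$. Lemma 2(d) and the bound on $\theta$ in (15) give (7).

The integral defining $\Phi_0$ converges in $Z$, by (14) and Lemma 2(c). Since $\theta\to0$, the second equation of (5) gives
$$(\Phi_0-\varphi)(t)=\int_t^\infty\Big(\frac{|\nabla\varphi|^2}{2\tau^2}+\tau^{-\gamma}\big(g(a)-g(a_0)\big)\Big)d\tau.\tag{22}$$
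By Lemma 2(b), (c) and (15), the integrand has norm $\lesssim b^2\tau^{-2\gamma}$ in $Z^{\ell+1}$. Therefore
$$\|\Phi_0-\varphi\|_{Z^{\ell+1}}\lesssim\frac{b^2t^{1-2\gamma}}{2\gamma-1}.$$
Also $\|a-a_0\|_H\lesssim Rbt^{1-2\gamma}$. Lemma 2(d) now gives (8). $\blacksquare$

## 6. Two complements

Neither is used in the proof of Theorem 1.

### 6.1. No derivative is lost

**Corollary 5.** *The solution lies in $\mathcal X^{k+1}([T,\infty))$, and $e^{i\Phi}\psi\to w_+$ in $H^{k+1}$. In Theorem 1(iii), $\Omega$ is continuous into $\mathcal X^k(I)$ in norm.*

*Proof.* By (4), $v=e^{i\Phi}\psi$ solves the linear equation
$$\partial_tv=t^{-2}\big(\tfrac i2\Delta+L_\Phi\big)v-iQv,\qquad Q=\frac{|\nabla\Phi|^2}{2t^2}+t^{-\gamma}\big(g(a)-g(w_+)\big).\tag{23}$$
By (14) and (19), the function $\kappa(t)=t^{-2}(1+\|\Phi\|_{Z^{\ell+3}})+\|Q\|_Z$ is integrable on $[T,\infty)$.

Apply $P_N$ to the right side of (23), and solve backwards from $v_N(N)=P_Nw_+$. Estimate (9) for the pair $(k+1,\ell+1)$, together with (11) and Lemma 2(a), gives
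$$\|v_N(t)\|_{H^{k+1}}\le\|w_+\|_{H^{k+1}}\exp\Big(C\int_t^\infty\kappa\Big),\qquad\|\partial_tv_N\|_2\lesssim\kappa\,\|v_N\|_{H^{k+1}} .$$
As in Step 2, a weak limit $\tilde v$ solves (23), obeys these bounds, and tends to $w_+$ in $L^2$. Equation (23) conserves $\|v-\tilde v\|_2$, so $v=\tilde v$.

Thus $\limsup_{t\to\infty}\|v\|_{H^{k+1}}\le\|w_+\|_{H^{k+1}}$, which upgrades weak convergence to strong convergence. The argument of Step 3 gives continuity in time. The $H^{k+1}$ bound is uniform on the ball, so the interpolation in the proof of (iii) now reaches $H^k$. $\square$

### 6.2. The constant as $\gamma\downarrow1/2$

We show that, for $T$ as in (6), the right side of (8) cannot be replaced by $A'(2\gamma-1)^{-1}t^{1-2\gamma}$ with $A'$ bounded as $\gamma\downarrow1/2$.

Take $\lambda\ne0$, $w_+=e^{-|x|^2}$ and $G=g(w_+)$. Let $\epsilon=2\gamma-1\downarrow0$ and $t_\epsilon=\epsilon^{-4}$. Then $t_\epsilon\ge T$ for small $\epsilon$, and $t_\epsilon^{-\epsilon}\to1$.

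Apply Proposition 4 with the pair $(k+1,\ell+1)$. By uniqueness this gives the same $u$. Uniformly for $t\ge t_\epsilon$, we have $a\to w_+$ in $H^{k+1}$ and $t^{\gamma-1}\varphi\to2G$ in $Z^{\ell+3}$. Duhamel's formula
$$r(t)=-\int_t^\infty U(1/\tau-1/t)\,\tau^{-2}L_\varphi a\,d\tau$$
then gives $t^\gamma r\to-4L_Gw_+$ in $H$, again uniformly. By (22),
$$\epsilon\,(\Phi_0-\varphi)(t_\epsilon)\to\Theta:=2|\nabla G|^2-4K\operatorname{div}(w_+^2\nabla G)\quad\text{in }Z^{\ell+1}.$$
The function $\Theta$ vanishes at infinity, and $\int\Theta w_+^2=6\int w_+^2|\nabla G|^2>0$. So $\Theta$ is not constant.

Hence $f=(e^{i(\Phi_0-\varphi)}a)(t_\epsilon)$ satisfies $\epsilon\|\nabla f\|_2\to\|w_+\nabla\Theta\|_2>0$. Since $\|\nabla f\|_2^2\le\|f\|_2\|\Delta f\|_2$ and $k\ge2$, the left side of (8) at $t_\epsilon$ is at least $c\epsilon^{-2}$ for some $c>0$. It is therefore not $O(\epsilon^{-1})$.
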